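\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand\ord{\operatorname{ord}}
\newcommand\CC{{\mathbb C}}
\newcommand\ee{{\rm e}}
\newcommand\bmu{\boldsymbol{\mu}}
\allowdisplaybreaks

\title{Degeneration of Algebraic Curves to All Orders and Soliton Expansions of
Quasi-Periodic Solutions of the KP Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a family of algebraic curves which degenerates to an integral curve
with arbitrary singularities. Without taking any limit, we express the KP tau function
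of a nearby curve as an explicit convergent series of soliton terms on the
quasi-periodic background given by the normalization. The order of the $n$-th term in
the deformation parameters grows at least quadratically in $n$, and this rate is optimal.
For the one step degeneration of cyclic curves with any number of sheets we compute
the whole Taylor series and the leading amplitudes of the soliton factors.
\end{abstract}

\section{Introduction}
This paper gives an exact formula for quasi-periodic solutions of the KP equation near
a degeneration of the algebraic curve. The limit of such a solution is the first term of
a convergent series, and we compute all the other terms.

Solutions of the KP equation
\[
3u_{t_2t_2}+(-4u_{t_3}+6uu_{t_1}+u_{t_1t_1t_1})_{t_1}=0
\]
are obtained as $u=2(\log\tau)_{t_1t_1}$ from tau functions $\tau(t)$,
$t=(t_1,t_2,\ldots)$, of the KP hierarchy. These are parametrized by the Sato
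Grassmannian \cite{SS}. We write
\[
\eta(\kappa)=\sum_{n\ge1}t_n\kappa^n,\qquad [z]=(z,z^2/2,z^3/3,\ldots).
\]
A curve $X$ with a smooth point $\infty$ and a local coordinate $z$ defines a tau function
$\tau_X$ \cite{Kr,SW}. It gives a quasi-periodic solution if $X$ is smooth.
When $X$ acquires singularities, soliton factors $\ee^{\eta(\kappa)}$ appear.

Nakayashiki \cite{N1}, continuing \cite{BEN}, studied the one step degeneration
\begin{equation}\label{i-1}
y^m=f(x)\prod_{j=1}^m(x-\alpha-a_j),\qquad a=(a_1,\ldots,a_m)\to0,
\end{equation}
for $m=2,3$. He wrote the limit of the tau function through soliton factors and shifts of
the tau function of $y^m=f(x)$. For $m=3$ his formula contains a derivative in a
parameter and undetermined constants. He proposed the extension to $m\ge4$ and to
telescopic curves. Another trigonal limit is studied in \cite{FKMPA}. Solutions and theta
functions attached to singular curves are constructed in \cite{ACL,N2,BH}.
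These results describe the singular curve or the limit.

Expansions beyond the limit are known near nodal curves, in plumbing or Schottky
coordinates. See \cite{Fay,Yam,HN} for differentials and periods, \cite{TZ} for
the Szeg\H{o} kernel, and \cite{Ich,Kod} for tau and theta functions.
For $m\ge3$ the limit in (\ref{i-1}) has an $m$-fold point. To use these expansions one must
first perform a stable reduction and then relate the new coordinates to the
equation of the curve. We work directly with the equation, and we put no condition on the
singularities.

We now state the results. Let $X_\lambda$ be a flat family of pointed integral curves of
arithmetic genus $g$, and let $C$ be the normalization of $X_0$, of genus $g-\delta$.
We prove that a tau function of $X_\lambda$ is (Theorem \ref{main})
\begin{equation}\label{i-2}
\tau_\lambda(t)=\varsigma\sum_{n=0}^\infty\frac{1}{n!\,(n+\delta)!}
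\oint\!\cdots\!\oint
\det\begin{pmatrix}\beta_a(q_l)\\ A(p_i,q_l)\end{pmatrix}Z_n(t;q,p).
\end{equation}
Here $\varsigma$ is an explicit sign, $\beta_1,\ldots,\beta_\delta$ are explicit
differentials on $X_0$, and $A$ is the difference of the algebraic Cauchy kernels of
$X_\lambda$ and $X_0$. Up to an explicit factor independent of $t$, $Z_n$ is
\[
\ee^{\sum_{j=1}^n\eta(1/\zeta_j)-\sum_{l=1}^{n+\delta}\eta(1/z_l)}\,
\tau_C\Bigl(t+\sum_l[z_l]-\sum_j[\zeta_j]\Bigr),\qquad z_l=z(q_l),\quad \zeta_j=z(p_j).
\]
For $(N,M)$ curves and telescopic curves, $\tau_\lambda$ is normalized exactly as in \cite{N1},
and (\ref{i-2}) holds for all values of the coefficients $\lambda$.

The term $n=0$ is the limit $\lambda\to0$. The $n$-th term is $O(|\lambda|^{cn^2})$ for some $c>0$.
Away from the theta divisor of $C$, the first $K$ terms approximate $\tau_\lambda/\tau_C$
on a region of $t$ whose size is proportional to $K\log(1/|\lambda|)$
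(Theorem \ref{estimate}).

For (\ref{i-1}), with any $m$, we evaluate (\ref{i-2}) as a sum of products of Schur functions
over $(m-1)$-tuples of partitions. The sum converges for all $a\in\CC^m$
(Theorem \ref{schur}). Its first term is the limit considered in \cite{N1}, with no constant
left undetermined. The soliton factors in the series are labelled by $\nu\in{\mathbb Z}^m$ with
$\sum\nu_i=m(m-1)/2$. The factor $\nu$ does not occur below the degree
\begin{equation}\label{i-3}
e(\nu)=\frac12\sum_{i=0}^{m-1}(\nu_i^2-i^2)
\end{equation}
in $a$. In this degree its amplitude is proportional to an explicit determinant. For distinct $a_j$
the determinant vanishes exactly when a certain line bundle on the curve $y^m=\prod(x-a_j)$ has a section
(Theorem \ref{harmonic}). As a consequence the exponent $n^2$ cannot be improved.

Our tools are the determinant of Segal and Wilson \cite{SW}, Fay's identities \cite{Fay}, and
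the Szeg\H{o} kernel in the Baker--Akhiezer form of \cite{GO}. The term $n=0$ is a Wronskian of
the kind familiar from Darboux transformations. The idea of writing a tau function as a Fredholm
determinant of Cauchy operators and expanding it over tuples of partitions is taken from
the work on block Toeplitz determinants \cite{Caf,CGL}, where the reference curve is
the projective line. Here the reference curve is $C$.

In section 2 we recall the Grassmannian and prove the exact formula.
In section 3 we write its terms by theta functions and estimate them.
Section 4 treats the one step degeneration.

\section{Sato Grassmannian and $\tau$-function of a family}
\subsection{Frames and determinants}
A series $cz^{-s}+O(z^{-s+1})$, $c\ne0$, has order $s$, and it is monic if $c=1$.
Let $X$ be an integral projective curve of arithmetic genus $g$, $\infty$ a smooth point, and
$R_X=H^0(X\setminus\{\infty\},{\cal O})\subset\CC((z))$.
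The orders $s_0<s_1<\cdots$ of the elements of $R_X$ satisfy $s_j=j+g$ for large $j$, and
$z^gR_X$ is a point of the Sato Grassmannian. A monic frame is a sequence of monic elements
$v_j\in R_X$ with $\ord v_j=s_j$. Its Pl\"ucker coordinates $\xi_\mu$ do not depend on the
monic frame, and
\[
\tau_X(t)=\sum_\mu\xi_\mu s_\mu(t),
\]
where $s_\mu$ is the Schur function. For a smooth $(N,M)$ curve this is the function
denoted by $\tau_0$ or $\tau_{n,0}$ in \cite{N1}, where it is written by the sigma function.

Let $z$ be a coordinate on a neighbourhood of the disc $|z|\le r$. Put $\gamma=\{|z|=r\}$ and
$H=L^2(\gamma)=H^g_+\oplus H^g_-$, where $H_+^g$ and $H^g_-$ are the closed spans of $z^{-i}$ with $i\ge g$
and $i<g$. Let $\pi_g$ be the projection to $H_+^g$ and $\bar R_X$ the closure of $R_X$ in $H$.
We write $\ee^{\eta}$ for multiplication by $\ee^{\eta(1/z)}$. Apart from shifts by $[z]$,
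only finitely many $t_n$ are non-zero.

\begin{theorem}\label{SW}\cite[\S\S2, 3, 6, 8]{SW}
There is a monic frame for which $\xi:z^{-g-j}\mapsto v_j$ is an isomorphism $H^g_+\to\bar R_X$
and $\pi_g\xi-1$ is of trace class. For any such frame, called admissible,
\[
\tau_X(t)=\det(\ee^{-\eta}\pi_g\ee^{\eta}\xi).
\]
Moreover $\tau_X(t)\neq0$ if and only if $H=\bar R_X\oplus \ee^{-\eta}H_-^g$.
\end{theorem}

Contours are oriented so that $\infty$ lies on their right, and $\oint$ includes the factor
$1/2\pi i$. For a one form $\beta$ and a function $\varphi$ we put
$\langle\beta,\varphi\rangle=\oint_\gamma\varphi\beta$.

\subsection{Degeneration and Cauchy kernels}
Let $X_\lambda$ be a flat projective family of integral curves of arithmetic genus $g$ over
a neighbourhood of $0$ in $\CC^s$, with a section $\infty$ in the smooth locus.
Put $R_\lambda=R_{X_\lambda}$. Since $H^1(X_\lambda,{\cal O}(n\infty))=0$ for $n\ge 2g-1$, sections of
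${\cal O}(n\infty)$ on $X_0$ extend to nearby fibres for these $n$. So we can choose
$x\in R_\lambda$, holomorphic in $\lambda$, whose order $N>0$ is independent of $\lambda$.
We take the coordinate $z$ with $x=z^{-N}$.

In each residue class modulo $N$ take a monic element of $R_0$ of least order. This gives a
$\CC[x]$-basis $y_0,\ldots,y_{N-1}$ of $R_0$. Extend it to elements $y_k(\lambda)\in R_\lambda$ of
bounded order, holomorphic in $\lambda$.

\begin{definition}
The family is strict if the $y_k(\lambda)$ are monic and their orders do not depend on $\lambda$.
\end{definition}

In a strict family the $y_k(\lambda)$ form a $\CC[x]$-basis of $R_\lambda$ for every $\lambda$, as one
sees by counting gaps. The family of all $(N,M)$ curves
\[
F(x,y)=y^N-x^M-\sum_{Ni+Mj<NM}(\lambda^0_{ij}+\lambda_{ij})x^iy^j=0
\]
is strict, with $y_k=y^k$, for any base point $\lambda^0$. Telescopic curves with their
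monomial bases \cite{AN} also form strict families. In this section $\lambda$ is arbitrary if the family is strict and
small otherwise.

Let $p_1,\ldots,p_N$ be the points over $x$. Then $D_\lambda(x)=\det(y_k(p_i))^2$ is a
polynomial in $x$. Let $\Sigma$ be the zero set of $D_0$. Take $r$ so small that the circle $|x|=r^{-N}$
encloses $\Sigma$. We may assume that $D_\lambda\neq0$ on this circle and that the $y_k(\lambda)$ form a basis of
$x_*{\cal O}_{X_\lambda}$ over the closed disc which it bounds. For small $\lambda$ this holds
because both conditions are open.

Every $\varphi\in H$ is then uniquely written as $\sum_k\varphi_k(x)y_k$. Let $[\ ]_+$ denote the
part with non-negative powers of $x$. The operator
\[
\Omega_\lambda\varphi=\sum_k[\varphi_k]_+\,y_k
\]
is a bounded projection onto $\bar R_\lambda$. Define the dual basis $y_k^*$ by
$\sum_ky_k(p_i)y_k^*(p_j)=\delta_{ij}$. The kernel of $\Omega_\lambda$ is the classical
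algebraic Cauchy kernel
\[
\Omega_\lambda(p,q)=\sum_{k=0}^{N-1}y_k(p)y_k^*(q)\,\frac{dx(q)}{x(q)-x(p)}.
\]
For an $(N,M)$ curve the sum over $k$ equals $F(x(q),y(p))/\bigl((y(p)-y(q))F_y(q)\bigr)$.
We identify points of different fibres by the value of $z$ and set
\begin{equation}\label{A}
A=\Omega_\lambda-\Omega_0 .
\end{equation}
On $x(p)=x(q)$ the sum $\sum_k y_k(p)y_k^*(q)$ does not depend on $\lambda$. Hence $A(p,q)$ is holomorphic
near $\gamma\times\gamma$, and $A$ is of trace class.

Fix an admissible frame $\xi$ of $R_0$ and define
\begin{equation}\label{taul}
\tau_\lambda(t)=\det(\ee^{-\eta}\pi_g\ee^\eta\,\Omega_\lambda\xi),\qquad \Omega_\lambda\xi=(1+A)\xi .
\end{equation}

\begin{lemma}\label{norm}
For small $\lambda$ the function $\tau_\lambda$ is a non-zero constant multiple of $\tau_{X_\lambda}$.
In a strict family $\tau_\lambda=\tau_{X_\lambda}$ for all $\lambda$.
\end{lemma}
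\begin{proof}
Let $\xi_\lambda$ be an admissible frame of $R_\lambda$ and write $\Omega_\lambda\xi=\xi_\lambda T$.
Applying $\pi_g$ shows that $T-1$ is of trace class. Thus $\tau_\lambda=\det T\cdot\tau_{X_\lambda}$.
As $\lambda\to0$ we have $\tau_\lambda\to\tau_{X_0}\not\equiv0$, so $\det T\ne0$ for small $\lambda$.
In the strict case the elements $x^jy_k(\lambda)$, $j\in{\mathbb Z}$, are monic, and each integer occurs
once among their orders. The operator $\Omega_\lambda$ deletes those with $j<0$. It therefore maps a monic element of $R_0$
to a monic element of $R_\lambda$ of the same order. So $T$ is unitriangular.
\end{proof}

\subsection{Data on the normalization}
Let $C$ be the normalization of $X_0$, $g'=g-\delta$ its genus and $R=R_C$.
Let $n_1<\cdots<n_\delta$ be the orders which occur in $R$ but not in $R_0$.
There are unique $k$ and $j\ge0$ with $n_a=\ord y_k-N(j+1)$. Using the basis at $\lambda=0$, put
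\[
\beta_a=x^jy_k^*\,dx,\qquad
\varsigma=(-1)^{\sharp\{(a,s)\,:\ s\text{ is an order in }R_0,\ s<n_a\}}.
\]
The functional $\langle\beta_a,\cdot\rangle$ takes the coefficient of $x^{-j-1}y_k$, so it vanishes on $\bar R_0$.
If $e_b\in R$ is monic of order $n_b$, the matrix $(\langle\beta_a,e_b\rangle)$ is unitriangular.
Hence $\bar R_0$ is the common kernel of the $\beta_a$ in $\bar R$.

Suppose that $\tau_C(t)\ne0$. Let ${\cal L}_t$ be the line bundle on $C$ whose sections are the functions
$\varphi$, holomorphic off $\infty$, for which $z^{g'-1}\ee^\eta\varphi$ is holomorphic at $\infty$.
It has degree $g'-1$, and it has no global section by Theorem \ref{SW}. So it has a Szeg\H{o} kernel $S(q,p)$
\cite{Fay,GO}. This is a function in $q$ and a one form in $p$. Off $\infty$ its only singularity is a simple pole
of residue $1$ at $p=q$. In the coordinates $z=z(q)$, $\zeta=z(p)$ it has the form
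\[
S(q,p)=\Bigl(\frac\zeta z\Bigr)^{g'-1}\ee^{\eta(1/\zeta)-\eta(1/z)}
\Bigl(\frac1{\zeta-z}+\text{holomorphic}\Bigr)d\zeta .
\]
Put $(S\varphi)(q)=\oint_\gamma S(q,p)\varphi(p)$, with $q$ on the left of $\gamma$. By Cauchy's theorem $S$
is the projection onto $\bar R$ along $\ee^{-\eta}H_-^{g'}$. Define $\Psi_b\in\bar R$ by expanding at $p=\infty$:
\begin{equation}\label{Psi}
S(q,p)=-\zeta^{g'-1}\ee^{\eta(1/\zeta)}d\zeta\sum_{b\ge0}\Psi_b(q)\zeta^b,
\qquad \ee^\eta\Psi_b\in z^{-g'-b}+H_-^{g'}.
\end{equation}
In determinants below, $\beta_a$ runs over $1\le a\le\delta$ and $\Psi_b$ over $0\le b<\delta$.

\subsection{Exact formula in determinant form}
Let ${\mathbb D}$ be a union of discs with disjoint closures in the $x$-plane. Let $\Gamma$ be the boundary of
$x^{-1}({\mathbb D})\subset C$, and define $\Gamma'$ in the same way with slightly larger discs.
We call $\Gamma$ allowed if $A(p,q)$ and the $\beta_a$ continue holomorphically to the closed region between
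$\gamma$ and $\Gamma$.

A circle close to $\gamma$ is always allowed. Small discs around the points of $\Sigma$ give an allowed contour for
small $\lambda$. Indeed $D_\lambda$ has no zero between the contours, so there the coverings $X_\lambda$ are unramified and are identified with $C$.

\begin{theorem}\label{main}
If $\tau_C(t)\ne0$ and $\Gamma$ is allowed, then
\begin{gather}
\tau_\lambda(t)=\varsigma\,\tau_C(t)\sum_{n=0}^\infty I_n(t;\lambda),\label{series}\\
I_n=\frac1{n!\,(n+\delta)!}\oint_{p\in\Gamma'^{\,n}}\oint_{q\in\Gamma^{n+\delta}}
\det\begin{pmatrix}\beta_a(q_l)\\ A(p_i,q_l)\end{pmatrix}
\det\bigl(\Psi_b(q_l),\ S(q_l,p_j)\bigr).\nonumber
\end{gather}
Here $1\le i,j\le n$. The index $l=1,\ldots,n+\delta$ labels the columns of the first determinant and the rows of the second.
The series converges absolutely and locally uniformly.
\end{theorem}

\begin{proof}
Regard $\Psi=(\Psi_b)$ as a map $\CC^\delta\to H$ and $\beta=(\beta_a)$ as a map $H\to\CC^\delta$. Put $W=\beta\Psi$.
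We first show that
\begin{equation}\label{wr}
\tau_0(t)=\varsigma\,\tau_C(t)\det W .
\end{equation}
Let $H'$ be the span of $z^{-g'},\ldots,z^{-g+1}$, so that $H_+^{g'}=H'\oplus H_+^g$.
The frame $(e_1,\ldots,e_\delta,\xi)$ becomes an admissible frame of $R$ after a permutation of sign $\varsigma$.
Replacing the $e_a$ by the $\Psi_b$ multiplies the determinant by $\det W$. Therefore
\[
\det\bigl(\ee^{-\eta}\pi_{g'}\ee^\eta(\Psi,\xi)\bigr)=\varsigma\,\tau_C\det W .
\]
By (\ref{Psi}), $\pi_{g'}\ee^\eta(\Psi,\xi)$ is block triangular with diagonal blocks $1$ and $\pi_g\ee^\eta\xi$.
On $H'\oplus H_+^g$ the operator $\ee^{-\eta}$ is the product of a unipotent finite rank perturbation of $1$ and
of $1\oplus\ee^{-\eta}$. So the left hand side equals $\tau_0$, which proves (\ref{wr}).

Suppose next that $\det W\ne0$ and put $S_0=(1-\Psi W^{-1}\beta)S$. The image of $S_0$ lies in $\bar R_0$,
and that of $1-S_0$ lies in $\ee^{-\eta}H_-^g$. Hence $\pi_g\ee^\eta=\pi_g\ee^\eta S_0$ and
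\[
\pi_g\ee^\eta(1+A)\xi=\pi_g\ee^\eta\xi\cdot\xi^{-1}(1+S_0A)\xi .
\]
It follows that $\tau_\lambda=\tau_0\det(1+S_0A)=\tau_0\det(1+AS_0)$. By (\ref{wr}) and the Schur complement formula,
\begin{equation}\label{border}
\tau_\lambda(t)=\varsigma\,\tau_C(t)\,{\det}_{\CC^\delta\oplus H}
\begin{pmatrix}\beta\Psi&\beta S\\ A\Psi&1+AS\end{pmatrix}.
\end{equation}
By continuity in $t$ this also holds where $\det W=0$.

The operator in (\ref{border}) is $(0\oplus1)+\binom{\beta}{A}(\Psi,S)$. The kernel of the second summand is smooth. It is
an integral over a point $q$ on a contour just to the left of $\gamma$. In the Fredholm series of this determinant only the principal
minors containing all of the first $\delta$ indices occur. Consider the minor with $n$ further points $p_1,\ldots,p_n$, which has the weight $1/n!$.
Andr\'eief's identity
\[
\det\Bigl(\oint f_ig_j\Bigr)_{1\le i,j\le k}=\frac1{k!}\oint\!\cdots\!\oint\det(f_i(q_l))\det(g_j(q_l)),
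\qquad k=n+\delta,
\]
turns its integral into $I_n$, with contours near $\gamma$. We now move the $q_l$ to $\Gamma$ and then the $p_j$ to $\Gamma'$.
No pole is crossed.

Finally, let $b_0$ bound the entries of both determinants on the contours. Hadamard's inequality and $k^k\le \ee^kk!$ give
\begin{equation}\label{had}
|I_n|\le (c\,b_0^2)^{n+\delta}/n!,
\end{equation}
where $c$ depends only on the contours. This proves the convergence.
\end{proof}

\begin{remark}
If $X_\lambda$ is smooth, translations of $t$ sweep out its Jacobian. So the theorem describes the quasi-periodic solutions
attached to all line bundles on $X_\lambda$.
\end{remark}

\section{Analytic expression and size of the terms}
\subsection{Theta function expression}
Let $\theta$ be Riemann's theta function of $C$ and $E$ the prime form. Let $U(p)$ be the Abel map with base point $\infty$, and
define the matrix $B$ by $U(p)=B[z]$. Let $\Phi_n(p)=z^{-n}+O(z)$ be the normalized integral of the second kind with its only pole at $\infty$.
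It is known \cite{SW,KNTY,N3} that
\[
\tau_C(t)=\ee^{Q(t)}\theta(Bt+u_0),
\]
where $u_0$ is a constant vector and $Q$ has degree at most two in $t$. If $g'=0$ we put $\theta=1$.
For a divisor ${\cal D}=\sum d_iP_i$ on $C\setminus\{\infty\}$, with paths to the $P_i$ chosen, set
\[
\Theta_{\cal D}(t)=\exp\Bigl(Q(t)-\sum_{i,n}d_i\Phi_n(P_i)t_n\Bigr)\,
\theta\Bigl(Bt+u_0+\sum_id_iU(P_i)\Bigr).
\]
This is a soliton factor multiplied by a translate of the quasi-periodic background. Define
\[
Z_n(t;q,p)=\tau_C(t)\det\bigl(\Psi_b(q_l),\ S(q_l,p_j)\bigr).
\]
With this notation (\ref{series}) becomes (\ref{i-2}).

\begin{prop}\label{fay}
For points near $\infty$, with $z_l=z(q_l)$ and $\zeta_j=z(p_j)$,
\begin{align}
Z_n={}&\det\Bigl(z_l^{-b-1},\ \frac{d\zeta_j}{\zeta_j-z_l}\Bigr)
\prod_lz_l^{1-g'}\ee^{-\eta(1/z_l)}\prod_j\zeta_j^{g'-1}\ee^{\eta(1/\zeta_j)}\nonumber\\
&\times\tau_C\Bigl(t+\sum_l[z_l]-\sum_j[\zeta_j]\Bigr).\label{Zloc}
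\end{align}
For arbitrary points write ${\cal D}=\sum q_l-\sum p_j=\sum d_iP_i$ with $d_i=\pm1$. Then
\begin{equation}\label{Zglob}
Z_n=\pm\,\Theta_{\cal D}(t)\prod_{i<j}E(P_i,P_j)^{d_id_j}\prod_i\bigl(\chi(P_i)E(\infty,P_i)^\delta\bigr)^{-d_i}.
\end{equation}
Here $\chi=z^{g'-1}(1+O(z))\sqrt{dz}$ is a multivalued half differential, independent of $t$, without zeros or poles on $C\setminus\{\infty\}$.
\end{prop}
\begin{proof}
When there are no columns $\Psi_b$ these are classical formulas \cite[Chapter II]{Fay}, \cite{KNTY}. The case $n=1$ is the
theta function expression of the Szeg\H{o} kernel, and the case $n>1$ is Fay's determinant identity.
Apply them to $n+\delta$ pairs of points. For the first $\delta$ points $p_j$, divide by the factors
$-\zeta_j^{g'-1}\ee^{\eta(1/\zeta_j)}d\zeta_j$ and by the Vandermonde determinant of the $\zeta_j$, and let these $\zeta_j$ tend to $0$.
By (\ref{Psi}) the corresponding columns $S(q_l,p_j)$ become $\Psi_b(q_l)$. The columns $1/(\zeta_j-z_l)$ become $z_l^{-b-1}$.
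\end{proof}

\subsection{Estimate of the terms}
From now on in this section $\Gamma$ is given by fixed small discs around $\Sigma$. We fix $\epsilon_0>0$ such that
$\Gamma$ is allowed for $|\lambda|\le\epsilon_0$.

\begin{lemma}\label{rank}
The Taylor coefficients of $A(p,q)$ in $\lambda$ are meromorphic on $C\times C$, with poles only over $\Sigma$ and at $\infty$.
There are a constant $c_0$ and spaces of functions ${\cal E}_1\subset{\cal E}_2\subset\cdots$, with $\dim{\cal E}_d\le c_0d$, such that
for every $q\in\Gamma$ each coefficient of degree $d$ belongs to ${\cal E}_d$ as a function of $p$.
\end{lemma}
\begin{proof}
For $|x|\le r^{-N}$ we have $D_\lambda(x)-D_0(x)=O(|\lambda|)$. So there is $c>0$ such that $D_\lambda(x)\ne0$ for $|\lambda|<c|D_0(x)|$.
Over this set of $(x,\lambda)$ the family is an unramified covering. Hence it is the pull back of its part over $\lambda=0$, and
$y_k$ is a bounded holomorphic function of $p\in C$ and $\lambda$ there.

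Let $y_{k,d}$ be a Taylor coefficient of $y_k$ of degree $d$. By Cauchy's inequality $D_0(x)^dy_{k,d}$ is bounded near the points over $\Sigma$,
so it belongs to $R$. The order of $y_{k,d}$ at $\infty$ is bounded independently of $d$.
The $y_k^*$ are combinations of the $y_j$ with coefficients in $D_\lambda^{-1}\CC[x]$. Since $A$ has no pole on $x(p)=x(q)$, the first assertion follows.

As a function of $p$, a coefficient of $A$ of degree $d$ is a combination of the $y_{k,d'}$, $d'\le d$, divided by $x(q)-x(p)$. It has no pole over $x(q)$.
So it lies in
\[
{\cal E}_d=D_0(x)^{-d}\{\varphi\in R:\ \ord\varphi\le c'd\}
\]
for a sufficiently large constant $c'\ge N\deg D_0$. Take $c_0=c'+1$.
\end{proof}

\begin{theorem}\label{estimate}
(i) The term $I_n$ vanishes at $\lambda=0$ to order at least $n^2/2c_0$. Every Taylor coefficient of $\tau_\lambda$ of degree $d$ is a finite
sum of iterated residues, at points over $\Sigma$, of the terms of (\ref{i-2}) with $n\le\sqrt{2c_0d}$.

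(ii) Fix $\ell\ge1$ and $\rho>0$. There is $c_1>0$ with the following property. Let $K\ge1$ and $\epsilon=|\lambda|/\epsilon_0<1$.
Let $t=(t_1,\ldots,t_\ell,0,\ldots)$ be such that $Bt+u_0$ has distance at least $\rho$ from the zeros of $\theta$. If
$1+|t|\le c_1K\log(1/\epsilon)$, then
\[
\Bigl|\frac{\varsigma\,\tau_\lambda(t)}{\tau_C(t)}-\sum_{n<K}I_n(t;\lambda)\Bigr|\le2\,\epsilon^{K^2/4c_0}.
\]
\end{theorem}
\begin{proof}
(i) Take a basis $f_1,f_2,\ldots$ of $\bigcup{\cal E}_d$ adapted to the flag. We have $A=0$ at $\lambda=0$. So, as a power series in $\lambda$,
$A(p,q)=\sum_if_i(p)g_i(q;\lambda)$, where $g_i$ vanishes to order at least $i/c_0$. Expand the $n$ rows $A(p_i,q_l)$ in $I_n$ accordingly.
Only terms with $n$ distinct $g_i$ are non-zero. Their order is at least $(1+\cdots+n)/c_0$.
The second assertion follows because the Taylor coefficients of the integrands are meromorphic.

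(ii) By (\ref{Zglob}), the dependence of $S(q,p)$ on $t$ is given by the exponential of a linear function and by the factor
$\theta(u+U(q)-U(p))/\theta(u)$, where $u=Bt+u_0$. Reduce $u$ modulo the period lattice. Quasi-periodicity and the assumption on $u$ show that
$S$ is bounded by $\ee^{c(1+|t|)}$ for $q\in\Gamma$ and $p\in\Gamma'\cup\gamma$. By (\ref{Psi}) and Cauchy's inequality the $\Psi_b$ satisfy a bound of the same kind on $\Gamma$.
Now (\ref{had}) for $|\lambda|\le\epsilon_0$, part (i) and the Schwarz lemma give
\[
|I_n|\le\frac1{n!}\,\ee^{c_2(n+\delta)(1+|t|)}\,\epsilon^{n^2/2c_0}
\]
with a constant $c_2$. Take $c_1=1/(4c_0c_2(1+\delta))$. Then $|I_n|\le\epsilon^{n^2/4c_0}/n!$ for $n\ge K$, and we sum over these $n$.
\end{proof}

\section{The case of one step degeneration}
\subsection{Expansion by Schur functions}
Let $m\ge2$. Let $f$ be a monic polynomial without multiple roots whose degree $M$ is prime to $m$, and suppose that $f(\alpha)\ne0$.
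The curves (\ref{i-1}) form a strict family with the parameter $a\in\CC^m$. Denote their tau functions by $\tau_a(t)$.
The normalization at $a=0$ is $C:v^m=f(x)$, and $\delta=m(m-1)/2$. Put $\omega=\ee^{2\pi i/m}$. The points of $C$ over $\alpha$ are
$P_i=(\alpha,\omega^iv_0)$, $0\le i<m$. Set
\[
w=x-\alpha,\qquad h(w)=\prod_{j=1}^m(1-a_j/w)^{1/m},\qquad t^{(k)}=-\frac km\sum_{j=1}^m[a_j].
\]
Then $y=vwh$ and $h^k=\sum_ns_{(n)}(t^{(k)})w^{-n}$. We put $s_{(n)}=0$ for $n<0$.
For $0\le k<m$ and $l\in{\mathbb Z}$ define
\[
\varphi_{k,l}=v^kw^l,\qquad\beta_{k,l}=\frac{dx}{m\,v^kw^{l+1}} .
\]
These systems are dual to each other, and they have poles only at the $P_i$ and at $\infty$.
The $\varphi_{k,l}$ with $l\ge0$ form a basis of $R$, and those with $l\ge k$ form a basis of $R_0$.
We list the $\beta_{k,l}$, $0\le l<k$, by increasing $kM+lm$. They differ from the $\beta_a$ by a unitriangular
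transformation, so they can replace them.

Let $\bmu=(\mu^1,\ldots,\mu^{m-1})$ be a tuple of partitions. Write $\mu^k=(i_1,i_2,\ldots|j_1,j_2,\ldots)$ in Frobenius notation.
We call the triples $(k,i_s,j_s)$ the hooks of $\bmu$, and we list them in any order. Define
\[
G_{\bmu}(t)=(-1)^{\sum_{\rm hooks}j}\det\bigl(\langle\beta,\Psi_b\rangle,\ \langle\beta,S\varphi\rangle\bigr).
\]
The rows are labelled by $\beta=\beta_{k,l}$, $0\le l<k$, followed by $\beta=\beta_{k,k+j}$ for the hooks $(k,i,j)$.
The last columns are labelled by $\varphi=\varphi_{k,k-i-1}$ for the hooks in the same order.
Each entry is a sum of residues at the $P_i$, and it does not depend on $a$.

\begin{theorem}\label{schur}
For all $a\in\CC^m$ and all $t$ with $\tau_C(t)\neq0$,
\begin{equation}\label{schursum}
\tau_a(t)=\varsigma\,\tau_C(t)\sum_{d=0}^\infty\ \sum_{|\mu^1|+\cdots+|\mu^{m-1}|=d}
G_{\bmu}(t)\prod_{k=1}^{m-1}s_{\mu^k}(t^{(k)}).
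\end{equation}
The $d$-th term is homogeneous of degree $d$ in $a$.
\end{theorem}
\begin{proof}
We have $y_k=y^k$ and $y_k^*=y^{-k}/m$. Therefore, with $w=w(p)$ and $w'=w(q)$,
\[
A(p,q)=\frac1m\sum_{k=1}^{m-1}\Bigl(\frac{v(p)w}{v(q)w'}\Bigr)^k\,\frac{h(w)^kh(w')^{-k}-1}{w'-w}\,dx(q).
\]
This is holomorphic at the branch points of $C$, because $v^{-k}dx$ is. So any disc around $\alpha$ which contains the points $\alpha+a_j$
gives an allowed contour. By Theorem \ref{main}, $\tau_a$ is an entire function of $a$.
The generating function of the hook Schur functions \cite[I.3]{Mac} gives
\begin{equation}\label{hook}
A(p,q)=\sum_{k=1}^{m-1}\sum_{i,j\ge0}(-1)^js_{(i|j)}(t^{(k)})\,\varphi_{k,k-i-1}(p)\,\beta_{k,k+j}(q).
\end{equation}
Insert this in $I_n$ and use the Cauchy--Binet formula. The matrix of coefficients in (\ref{hook}) is block diagonal in $k$.
By Giambelli's formula $s_\mu=\det(s_{(i_s|j_{s'})})$, its minors of size $n$ are $(-1)^{\sum j}\prod_ks_{\mu^k}(t^{(k)})$,
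where $\bmu$ has $n$ hooks, or zero. By Andr\'eief's identity the remaining integral is the determinant in $G_{\bmu}$.
So (\ref{schursum}) is the Taylor series of $\tau_a$.
\end{proof}

\begin{remark}
Introduce a point $q_{kl}$ for each pair $0\le l<k<m$, in the order fixed above. The term $d=0$ of (\ref{schursum}) reads
\[
\lim_{a\to0}\tau_a=\frac{\varsigma}{m^\delta}\sum_{0\le i_{kl}<m}\ \prod_{l<k}\frac{\partial^{\,l}_{x(q_{kl})}}{l!}
\Bigl(Z_0(t;q)\prod_{l<k}v(q_{kl})^{-k}\Bigr)\Big|_{q_{kl}=P_{i_{kl}}},
\]
where $Z_0$ is given by (\ref{Zloc}) and its continuation. For $m=3$ there are three points and one derivative, as in \cite{N1}.
Our shifts are $+[z]$ rather than $-[z]$, and all coefficients are explicit.
\end{remark}

\begin{example}
Let $m=2$, $f=x$, $a=(\epsilon,-\epsilon)$ and $t=(t_1,0,\ldots)$. Then $\tau_C=1$, $\varsigma=-1$, $\Psi_0=\ee^{-t_1v}$ and
$G_\emptyset=-\sinh(t_1\sqrt\alpha)/\sqrt\alpha$. At $t^{(1)}$ we have $s_{(1)}=0$ and $s_{(1,1)}=-s_{(2)}=\epsilon^2/2$.
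As $\alpha\to0$ we find $G_{(2)}\to-t_1^5/24$ and $G_{(1,1)}\to-t_1^5/120$. The series becomes
$t_1-\epsilon^2t_1^5/60+\cdots$. This agrees with the Weierstrass sigma function with $g_2=4\epsilon^2$, $g_3=0$.
\end{example}

\subsection{Order of the soliton factors}
Let $\nu\in{\mathbb Z}^m$ satisfy $\sum\nu_i=\delta$, and put $\nu P=\sum\nu_iP_i$.

\begin{definition}
A function of $t$ has type $\nu$ and depth at most $s$ if it is a linear combination of derivatives of order at most $s$ of functions
$\Theta_{\sum q_l-\sum p_j}(t)$. The derivatives are taken in the positions of the points, and they are evaluated at configurations in $\{P_0,\ldots,P_{m-1}\}$
with $\sum q_l-\sum p_j=\nu P$.
\end{definition}

\begin{lemma}\label{indep}
Non-zero functions of different types are linearly independent.
\end{lemma}
\begin{proof}
Choose $\psi=\sum_{n\ge1}c_nz^{-n}+O(z)$ in $R$ such that the numbers $\psi(P_i)-\psi(P_0)$, $i\ge1$, are linearly independent over ${\mathbb Q}$.
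Then $Bc=0$ and $\sum c_n\Phi_n=\psi$. If $T$ has type $\nu$, it follows that $\ee^{-Q}T$ is a generalized eigenfunction of $\sum c_n\partial_{t_n}$
with the eigenvalue $-\sum\nu_i\psi(P_i)$. These eigenvalues are distinct.
\end{proof}

Take $L\ge m$ with $L\ge|\nu_i|$ for all $i$, and define
\[
\Delta_\nu(a)=\det\bigl(\omega^{ik}s_{(l-j)}(t^{(k)})\bigr).
\]
The rows are labelled by $(i,j)$ with $\nu_i\le j<L$, and the columns by $(k,l)$ with $k\le l<L$, where $0\le i,k<m$.
The size is $mL-\delta$. The determinant is a homogeneous polynomial of the degree $e(\nu)$ defined in (\ref{i-3}).
Increasing $L$ by one multiplies it by $\pm\det(\omega^{ik})\ne0$.

If the $a_j$ are distinct, let $Y$ be the smooth plane curve $\tilde y^m=\prod(w-a_j)$. It has $m$ points $\infty_i$ over $w=\infty$,
and $\tilde y=\omega^iwh(w)$ near $\infty_i$.

\begin{theorem}\label{harmonic}
(i) The $d$-th term of (\ref{schursum}) is uniquely written as $\sum_{e(\nu)\le d}T_\nu^{(d)}$, where $T_\nu^{(d)}$ has type $\nu$ and
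depth at most $d-e(\nu)$.

(ii) If $e(\nu)\ge0$, then $T_\nu^{(e(\nu))}=c_\nu\Delta_\nu(a)\,\Theta_{\nu P}(t)$, where $c_\nu\ne0$ is independent of $a$ and $t$.

(iii) Let the $a_j$ be distinct. Then $\Delta_\nu(a)\ne0$ if and only if
$H^0\bigl(Y,{\cal O}(\sum(\nu_i-1)\infty_i)\bigr)=0$.
\end{theorem}
\begin{proof}
We compute modulo terms of degree $d+1$ in $a$. Take $L\ge d+m$ so large that $L\ge|\nu_i|$ whenever $e(\nu)\le d$.
By (\ref{hook}), $A\equiv\sum_{k\le l<L}(A\varphi_{k,l})\beta_{k,l}$. So (\ref{border}) reduces to a determinant of size $mL$.
For $l\ge k$ we have $S\varphi_{k,l}=\varphi_{k,l}$ and
\[
(1+A)\varphi_{k,l}=\Omega_a\varphi_{k,l}=y^k\cdot(\text{monic polynomial of degree $l-k$ in $w$}).
\]
After column operations we obtain
\begin{equation}\label{finite}
\tau_a\equiv\pm\,\tau_C\det\bigl(\langle\beta_{k',l'},\Psi_b\rangle,\ \langle\beta_{k',l'},S(v^kw^lh^k)\rangle\bigr),
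\qquad0\le l'<L,\quad k\le l<L.
\end{equation}
All integrals here can be taken over small circles around the $P_i$. The functionals $\beta_{k',l'}$ form a basis of the dual of
$\bigoplus_i{\cal O}_{P_i}/(w^L)$. We replace them by the functionals which take the coefficient of $w^j$ at $P_i$, $0\le j<L$.
This changes (\ref{finite}) by a non-zero constant.

Let $e_{i,j}$ be equal to $w^j$ on the circle around $P_i$ and to $0$ on the other circles. Expand $v^kw^lh^k$ in the $e_{i,j}$.
Only $j\ge-L$ occurs. We have $Se_{i,j}=e_{i,j}$ for $j\ge0$, so the terms with $j\ge L$ do not contribute.
The Cauchy--Binet formula gives
\begin{equation}\label{CB}
\tau_a\equiv{\rm const}\cdot\sum_JY_J(a)F_J(t).
\end{equation}
Here $J$ runs over the sets of $mL-\delta$ pairs $(i,j)$ with $-L\le j<L$, and $Y_J$ is the corresponding minor of the matrix of expansion coefficients.
The function $F_J$ is $\tau_C$ times the determinant with the columns $\Psi_b$ and $Se_{i,j}$, $(i,j)\in J$. For each $J$ put
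\[
\nu_i=L-\sharp\{j:(i,j)\in J\},\quad J_\nu=\{(i,j):\nu_i\le j<L\},\quad
s(J)=\sum_{J_\nu}j-\sum_Jj .
\]
Then $\sum\nu_i=\delta$ and $s(J)\ge0$, with equality only for $J=J_\nu$.

Consider $Y_J$ first. The coefficient of $e_{i,j}$ in $v^kw^lh^k$ is $\omega^{ik}v_0^ks_{(l-j)}(t^{(k)})$ plus terms of degree greater than $l-j$ in $a$.
So the terms of $Y_J$ have degree at least
\[
\sum_{k\le l<L}l-\sum_Jj=e(\nu)+s(J).
\]
The part of degree $e(\nu)$ of $Y_{J_\nu}$ is $\Delta_\nu(a)$ times a power of $v_0$.

Next consider $F_J$. The columns with $j\ge0$ are unit vectors. Remove them together with the corresponding rows.
For each remaining row $(i,j)\notin J$, $j\ge0$, take a point $q$ on the circle around $P_i$. For each remaining column $(i,j)\in J$, $j<0$,
take a point $p$ on a slightly larger circle around $P_i$. If there are $n$ points $p$, then
\begin{equation}\label{FJ}
F_J=\pm\oint\!\cdots\!\oint Z_n(t;q,p)\prod_qw(q)^{-j-1}dx(q)\prod_pw(p)^j .
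\end{equation}
At $P_i$ the number of points $q$ minus the number of points $p$ is $\nu_i$.
By (\ref{Zglob}), $Z_n$ is the product of three factors. The first is $\Theta_{\cal D}$. The second is a non-vanishing holomorphic function independent of $t$.
The third is
\[
\prod_i\frac{\prod(w(q)-w(q'))\prod(w(p)-w(p'))}{\prod(w(p)-w(q))}\ \prod_p dw(p),
\]
where the $i$-th quotient involves the pairs of points near $P_i$. The third factor is homogeneous of degree $\sum_i\nu_i(\nu_i-1)/2$ under scaling of $w$.
By counting degrees, (\ref{FJ}) involves only the Taylor terms of the product of the first two factors which have the degree
\[
\sum_qj-\sum_pj-\sum_i\frac{\nu_i(\nu_i-1)}2=s(J).
\]
Thus $F_J$ has type $\nu$ and depth at most $s(J)$.
If $J=J_\nu$, no $P_i$ carries both kinds of points. The third factor is then a product of Vandermonde determinants, and
(\ref{FJ}) takes from it a coefficient $\pm1$. So $F_{J_\nu}$ is a non-zero constant multiple of $\Theta_{\nu P}$.
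Now (i) and (ii) follow from (\ref{CB}) and Lemma \ref{indep}.

For (iii), the functions $\tilde y^kw^{l-k}$, $k\le l<L$, form a basis of $H^0(Y,{\cal O}((L-1)\sum\infty_i))$. Indeed the monomials $\tilde y^kw^n$, $k<m$, form a basis of
the affine ring, and the vectors $(\omega^{ik})_i$ of their leading coefficients are independent for different $k$.
The entry $\omega^{ik}s_{(l-j)}(t^{(k)})$ is the coefficient of $w^j$ in $\tilde y^kw^{l-k}$ at $\infty_i$.
So the kernel of the matrix defining $\Delta_\nu$ is $H^0(Y,{\cal O}(\sum(\nu_i-1)\infty_i))$.
\end{proof}

\begin{cor}\label{sharp}
Let the $a_j$ be distinct, and expand $\tau_{\epsilon a}$ in $\epsilon$.

(i) For $m=2$ every type $\nu$ first occurs at the order $\epsilon^{e(\nu)}$. For $m=3$ the same holds for all $\nu\ne(1,1,1)$,
provided that $(a_1-a_3)/(a_2-a_3)$ lies outside a certain countable set.

(ii) For every $m$ there are infinitely many $K$ such that
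$\tau_{\epsilon a}-\varsigma\tau_C\sum_{n<K}I_n$ has a non-zero term of order $\epsilon^{K^2+K}$.
So the exponents in Theorem \ref{estimate} cannot be replaced by ones which grow faster than quadratically.
\end{cor}
\begin{proof}
The divisor ${\cal D}_\nu=\sum(\nu_i-1)\infty_i$ has degree $g(Y)-1$.

(i) For $m=2$ this degree is $-1$, so there is no section. For $m=3$, $Y$ is an elliptic curve. Take a branch point as its origin, and let
$\sigma$ be the automorphism $\tilde y\mapsto\omega\tilde y$. Then ${\cal D}_\nu$ is principal if and only if
$(\nu_0+\nu_1\sigma+\nu_2\sigma^2)\infty_0=0$. This endomorphism is non-zero for $\nu\ne(1,1,1)$, so the condition forces $\infty_0$ to be a torsion point.
The M\"obius transformation of $w$ which sends the $a_j$ to three fixed points identifies $Y$ with a fixed curve.
The image of $w=\infty$ determines $(a_1-a_3)/(a_2-a_3)$. So torsion occurs for only countably many values of this ratio.

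(ii) Put $\nu^K=(-K,K+1,2,\ldots,m-1)$, so that $e(\nu^K)=K^2+K$. The polynomial $\Delta_{\nu^0}$ is constant.
At $a=0$ its matrix is block diagonal with Vandermonde blocks $(\omega^{ik})_{0\le i,k\le\min(j,m-1)}$, so it is non-zero.
Thus ${\cal D}_{\nu^0}$ lies outside the theta divisor of $Y$. We have ${\cal D}_{\nu^K}={\cal D}_{\nu^0}+K(\infty_1-\infty_0)$.
The multiples of a point of a compact torus return infinitely often to every neighbourhood of $0$. Hence $\Delta_{\nu^K}(a)\ne0$ for infinitely many $K$.
On the other hand $I_n$ contains only $n$ points $p$. So the Taylor coefficients of $\tau_CI_n$ involve only types with all $\nu_i\ge-n$.
By Lemma \ref{indep}, the terms with $n<K$ cannot cancel $T_{\nu^K}^{(K^2+K)}$.
\end{proof}

\begin{remark}
For $m=3$ and $d=0$, Theorem \ref{harmonic} allows seven types. The six permutations of $(0,1,2)$ have depth $0$, and $(1,1,1)$ has depth at most $1$.
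So the derivative found in \cite{N1} can survive only in this last type. The next types are the permutations of $(3,0,0)$ and $(2,2,-1)$.
They are absent from the limit and enter in degree two.
\end{remark}

\end{document}
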